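\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathcal{E}}
\def\L{\mathcal{L}}
\def\A{\mathscr{A}}
\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ep{\epsilon}
\def\Id{\mathrm{Id}}

\title[KAM equilibria by reparametrization]
{A short proof of the KAM theorem for equilibria in 1-D quasi-periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the \emph{a-posteriori} KAM theorem of Su and
de la Llave for Frenkel-Kontorova chains on a quasi-periodic substrate.

The proof rests on one exact identity: when a hull function is
reparametrized, the force of the substrate cancels from the formula for
the new error. Used in a complex strip, the identity gives existence
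without any estimate on the force. Used at a maximum point, it gives
uniqueness among all continuous hull functions. A Sobolev version
follows by truncating Fourier series.
\end{abstract}

\maketitle

\section{Introduction}

A Frenkel-Kontorova chain $\{x_n\}_{n\in\Z}$ on a quasi-periodic
substrate is at rest when
\begin{equation}\label{equilibrium}
x_{n+1}+x_{n-1}-2x_n+(\partial_\alpha V)(\alpha x_n)=0 .
\end{equation}
Here $V:\T^d\to\R$, $\T^d=\R^d/\Z^d$, $\alpha\in\R^d$ and
$\partial_\alpha=\alpha\cdot\nabla$. Su and de la Llave \cite{SL} proved
that near a non-degenerate, sufficiently accurate quasi-periodic
approximate solution with Diophantine frequency there is an exact one.
The purpose of this note is to give a simpler proof. See
Theorems~\ref{main} and~\ref{main2}.

The proof in \cite{SL} belongs to the Lagrangian line of KAM theory
\cite{Ko,Mo88,SZ,LM,dlL}. One adds a correction to the approximate
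solution, expands the force by Taylor's formula, and uses the derivative
of the approximate equation to invert the linearization up to a
quadratic error. Along the iteration one controls the composition with
the force, the distance to the boundary of its domain, and an averaged
twist. Uniqueness takes a further small divisor estimate, and the
Sobolev case takes an abstract Nash-Moser theorem \cite{CL}. The
extensions to almost-periodic media \cite{ALSWY}, Gevrey classes
\cite{AnSu} and higher dimensional lattices \cite{HY} use the same
additive scheme. In another direction, Alazard and Shao \cite{AS} obtain
KAM theorems in Sobolev spaces from a fixed point theorem, by means of
paradifferential calculus.

\subsection{Hull function}
Fix $\omega\in\R$. For a function $f$ on $\T^d$ we write
\[
f^\pm(\sigma)=f(\sigma\pm\omega\alpha),\qquad f'=\partial_\alpha f,
\qquad \langle f\rangle=\int_{\T^d}f .
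\]
We look for configurations $x_n=n\omega+h(n\omega\alpha)$, and call
$h:\T^d\to\R$ the hull function (it is $\hat h$ in \cite{SL}). We always
put $l=1+h'$, and similarly $l^*=1+(h^*)'$, etc. Note that
$\langle l\rangle=1$.

\subsection{External forces}
As in \cite{SL}, we allow any force $U:\T^d\to\R$ and add an unknown
constant $\lambda\in\R$. The equation to be solved is
\begin{equation}\label{hull}
\E[h,\lambda]\equiv h^++h^--2h+U(\sigma+\alpha h)+\lambda=0 .
\end{equation}
If $U=V'$, then $\lambda=0$ and we recover \eqref{equilibrium}. See
Section~\ref{vanishing}.

We correct $h$ by a change of parameter instead of an addition. The new
error is then given by an exact formula in which $U$ does not appear
(Lemma~\ref{identity}). This has three consequences.
\begin{itemize}
\item[a)] The existence proof never differentiates, expands or estimates
$U$. It needs no approximate inverse, no composition lemma and no
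condition on the domain of $U$. One condition number is carried along,
and it changes by an explicit factor.
\item[b)] Uniqueness is a maximum principle, with no small divisors and
no smallness assumption.
\item[c)] Since the analytic theorem has constants independent of $U$,
it applies directly to truncations of a smooth force. No Nash-Moser
theorem is needed.
\end{itemize}

Several ingredients are not ours. We keep from \cite{LM,SL} the
splitting of the linear equation into two cohomology equations, and we
keep a quadratic recursion on shrinking strips. Correcting by
composition is the idea of Kolmogorov \cite{Kol}; the point here is that
for \eqref{hull} it eliminates the force. Comparison with an ordered
family of equilibria is classical in Aubry-Mather theory
\cite{ALD,Mo86}, and was used in \cite{SL17} to show that the solutions
of \cite{SL} are ground states. Passing from analytic to differentiable
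data by approximation is the method of Moser and Zehnder
\cite{Mo66,Ze}.

\section{Function spaces and preliminary estimates}

We regard $\alpha$ as fixed and assume $\max_i|\alpha_i|=1$. This is
achieved by replacing $(\alpha,\omega,h,U,\lambda)$ with
$(\alpha/a,a\omega,ah,aU,a\lambda)$, which preserves $l$ and
$\omega\alpha$ and multiplies $\E$ by $a$.

\subsection{Spaces}
Let $D_r=\{\sigma\in\mathbb{C}^d/\Z^d: |\mathrm{Im}\,\sigma_i|<r\}$. We
denote by $\A_r$ the space of real functions on $\T^d$ that have a
bounded holomorphic extension to $D_r$, and put $\|f\|_r=\sup_{D_r}|f|$.
If $\sigma\in D_{r-\delta}$ and $|z|<\delta$, then
$\sigma+\alpha z\in D_r$. So Cauchy's inequality and Schwarz's lemma in
the variable $z$ give
\begin{equation}\label{cauchy}
|f'(\sigma)|\le \|f\|_r/\delta,\qquad
|f(\sigma+\alpha z)-f(\sigma)|\le 2\|f\|_r\,|z|/\delta .
\end{equation}
The condition number of $h\in\A_r$ is
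\[
N(h;r)=\sup_{D_r}\max\big(|l|,|l|^{-1}\big).
\]
If it is finite, then $l>0$ on $\T^d$, because there $l$ is real, has no
zeros and has average $1$. We write $H^m$ for the usual Sobolev spaces
on $\T^d$.

\subsection{Diophantine properties}
Throughout the paper we assume, with $|k|=\sum_i|k_i|$,
\begin{equation}\tag{H1}
|\omega\alpha\cdot k-n|\ge\nu|k|^{-\tau},\qquad
k\in\Z^d\setminus\{0\},\ n\in\Z .
\end{equation}
This forces $\nu\le1$ and, by Dirichlet's principle, $\tau\ge d$. By
Kronecker's theorem, the orbits of $\sigma\mapsto\sigma+\omega\alpha$
are dense in $\T^d$. We set
\[
q=2\tau+2d .
\]

\subsection{Cohomology equations}
If $\langle f\rangle=0$, the solutions of $\phi^+-\phi=f$ are
$Sf+\mathrm{const}$, where
\[
Sf=\sum_{k\ne0}\frac{f_k}{e^{2\pi i k\cdot\omega\alpha}-1}\,
e^{2\pi i k\cdot\sigma}.
\]
The denominators have modulus at least $\nu|k|^{-\tau}$, and
$|f_k|\le e^{-2\pi r|k|}\|f\|_r$. Hence, for $0<\delta<r$ and
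$\delta\le1$,
\begin{equation}\label{coh}
\|Sf\|_{r-\delta}\le\nu^{-1}\|f\|_r\sum_k|k|^\tau e^{-2\pi\delta|k|}
\le C(d,\tau)\,\nu^{-1}\delta^{-q/2}\|f\|_r .
\end{equation}
Likewise $\|Sf\|_{H^{t-\tau}}\le C\nu^{-1}\|f\|_{H^t}$ for every $t$.

\section{Statement of the main results}

\subsection{Statement of the analytic result}

\begin{theorem}\label{main}
Let $U$ be continuous on $\T^d$ and assume {\rm(H1)}. Let $\lambda\in\R$
and $h\in\A_\rho$ satisfy $\langle h\rangle=0$ and
\begin{itemize}
\item[(H2)] $N(h;\rho)\le N$,
\item[(H3)] $\E[h,\lambda]\in\A_\rho$ and $\|\E[h,\lambda]\|_\rho\le\ep$.
\end{itemize}
There are $\kappa,C>0$, depending only on $N,d,\tau$, with the following
property. If $0<\delta<\rho$, $\delta\le1$ and
\[
\ep\le\kappa\,\nu^4\delta^{2q+1},
\]
then \eqref{hull} has a solution $[h^*,\lambda^*]$ with
$h^*\in\A_{\rho-\delta}$, $\langle h^*\rangle=0$,
$N(h^*;\rho-\delta)\le2N$ and
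\[
\|h^*-h\|_{\rho-\delta}\le C\nu^{-2}\delta^{-q}\ep,\qquad
|\lambda^*-\lambda|\le\ep .
\]
It is the only solution whose hull function is continuous and has zero
average. Moreover, $\Id+\alpha h^*$ maps $D_{\rho-\delta}$ into the
closure of $(\Id+\alpha h)(D_\rho)$.
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains the main theorem of
\cite[Section 3.1]{SL}. Take $N=\max(N^+,N^-)$ and
$\delta=\min(\rho,1)/4$. For $\rho\le1$ we obtain the threshold
$\ep^*\nu^4\rho^{4\tau+A}$ and the bound $C\nu^{-2}\rho^{-2\tau-A}\ep$
on $\overline{D_{\rho/2}}$ stated there, with $A=4d+1$. For $\rho>1$ the
powers of $\rho$ go into the constants. Indeed, these may depend in
\cite{SL} on the distance $\iota$ to the boundary of the domain of $U$,
and the composition condition (H4) of that paper gives $\rho\le\iota/2$.
When $U$ is holomorphic, the last assertion of Theorem~\ref{main} shows
that \eqref{hull} holds on the whole strip $D_{\rho-\delta}$.

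Our constants involve neither $\iota$, nor a norm of $U$, nor the twist
constant $c$ of \cite{SL}. Uniqueness holds globally instead of in a
small ball.
\end{remark}

\subsection{Statement of the Sobolev result}

\begin{theorem}\label{main2}
Assume {\rm(H1)} and let $m>2\tau$. Suppose that $h$ and $U$ have norms
at most $M$ in $H^{m+12\tau}$, that $\langle h\rangle=0$, and that $l$
and $1/l$ have norms at most $N$ in $H^m$. If
\[
\ep=\|\E[h,\lambda]\|_{H^m}\le\ep^*(M,N,\nu,d,\tau,m),
\]
where $\ep^*>0$, then \eqref{hull} has a solution $[h^*,\lambda^*]$ with
$h^*\in H^{m+4\tau}$, $\langle h^*\rangle=0$ and
\[
\|h^*-h\|_{H^{m-2\tau}}\le C\nu^{-2}\ep,\qquad
|\lambda^*-\lambda|\le C\ep,\qquad C=C(N,d,\tau,m).
\]
It is the only solution whose hull function is continuous and has zero
average.
\end{theorem}

\begin{remark}
In \cite[Section 3.2]{SL} the hypotheses are $h\in H^{m+32\tau}$ and
$U\in C^{m+34\tau+1}$, and the estimate is in $H^{m-4\tau}$. Our
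threshold differs from the one printed there in two respects. First,
that one is proportional to $\nu^{-2}$. This must be a misprint, since
(H1) remains true when $\nu$ is decreased. Second, we list the high norm
of $h$ among the arguments of $\ep^*$. It is not listed in \cite{SL},
although it enters the constants of the abstract theorem used there. We
do not claim a threshold independent of it.
\end{remark}

\section{Proof of the main theorems}

Theorem~\ref{main} is proved in
Sections~\ref{sec:identity}--\ref{sec:unique}, and Theorem~\ref{main2}
is deduced from it in Section~\ref{sec:sobolev}.

\subsection{The identity behind the iterative step}\label{sec:identity}
For $h\in C^1(\T^d)$ and a continuous $u:\T^d\to\R$, define
\[
(h*u)(\sigma)=u(\sigma)+h\big(\sigma+\alpha u(\sigma)\big).
\]
Thus $\Id+\alpha(h*u)=(\Id+\alpha h)\circ(\Id+\alpha u)$, and
\begin{equation}\label{chain}
h*u-h=\int_0^u l(\sigma+\alpha z)\,dz,\qquad
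1+(h*u)'=(1+u')\,l(\sigma+\alpha u),
\end{equation}
the second formula for differentiable $u$.

\begin{lemma}\label{identity}
Let $e=\E[h,\lambda]$ and $\mu\in\R$. Then, on $\T^d$,
\begin{equation}\label{key}
\E[h*u,\lambda+\mu]=e(\sigma+\alpha u)+\mu
+\sum_\pm\int_u^{u^\pm}l^\pm(\sigma+\alpha z)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\sigma$, and put $G(z)=z+h(\sigma+\alpha z)$ and
$G_\pm(z)=z+h^\pm(\sigma+\alpha z)$. By the definition of $\E$,
\begin{align*}
\E[h*u,\lambda](\sigma)&=G_+(u^+)+G_-(u^-)-2G(u)
+U(\sigma+\alpha G(u))+\lambda,\\
e(\sigma+\alpha u)&=G_+(u)+G_-(u)-2G(u)
+U(\sigma+\alpha G(u))+\lambda .
\end{align*}
Subtract, and use $dG_\pm/dz=l^\pm(\sigma+\alpha z)$.
\end{proof}

\subsection{Formulation of the iterative step}
The step is $[h,\lambda]\mapsto[h*u,\lambda+\mu]$. We choose $u$ and
$\mu$ so that the right side of \eqref{key} vanishes when the arguments
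of $e$ and $l^\pm$ are frozen at $\sigma$. That is,
\begin{equation}\label{linear}
e+\mu+\L u=0,\qquad\text{where}\quad \L u=\sum_\pm l^\pm\,(u^\pm-u).
\end{equation}

\begin{lemma}\label{solve}
Let $N(h;r)\le K$ and $e\in\A_r$. Then \eqref{linear} has a unique
solution with $\langle lu\rangle=0$. It satisfies $|\mu|\le\|e\|_r$ and,
for $0<\delta<r$, $\delta\le1$,
\[
\|u\|_{r-\delta}+\delta\|u'\|_{r-\delta}\le
C_0\,\nu^{-2}\delta^{-q}\|e\|_r,\qquad C_0=C_0(K,d,\tau)\ge1 .
\]
\end{lemma}

\begin{proof}
Put $w=l\,l^-(u-u^-)$. Then $w^+-w=l\,\L u$, so \eqref{linear} is
equivalent to the pair
\[
w^+-w=-l\,(e+\mu),\qquad u^+-u=w^+/(l\,l^+).
\]
Therefore
\begin{equation}\label{formulas}
\mu=-\langle le\rangle,\qquad w=c_1-S\big(l(e+\mu)\big),\qquad
u=c_2+S\big(w^+/(l\,l^+)\big),
\end{equation}
where $c_1$ and $c_2$ are fixed by $\langle w/(l\,l^-)\rangle=0$ and
$\langle lu\rangle=0$. Since $l>0$ on $\T^d$, each of $\mu,c_1,c_2$ is,
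up to sign, a mean with a positive weight. So it is bounded by the
supremum of the function being averaged. Now apply \eqref{coh} twice and
\eqref{cauchy} once, each time with $\delta/3$.
\end{proof}

\subsection{Estimates on the iterative step}

\begin{lemma}\label{step}
In the setting of Lemma~\ref{solve}, let $e=\E[h,\lambda]$ and
$\|e\|_r\le\ep$. Put
\[
\eta=C_0\nu^{-2}\delta^{-q}\ep,\qquad
\theta=10KC_0^2\,\nu^{-4}\delta^{-2q-1}\ep,
\]
and assume $\theta<1$. Then $\Id+\alpha u$ maps $D_{r-\delta}$ into
$D_r$, the functions $\tilde h=h*u$ and
$\tilde e=\E[\tilde h,\lambda+\mu]$ belong to $\A_{r-\delta}$, and
\[
\|\tilde e\|_{r-\delta}\le\theta\ep,\qquad
\|\tilde h-h\|_{r-\delta}\le K\eta,\qquad
N(\tilde h;r-\delta)\le\frac{N(h;r)}{1-\theta}.
\]
\end{lemma}

\begin{proof}
On $D_{r-\delta}$ we have $|u|,|u^\pm|\le\eta$ and $|u'|\le\eta/\delta$,
where $\eta/\delta\le\theta<1$. This gives the inclusion and, by
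\eqref{chain}, the last two estimates. Subtracting \eqref{linear} from
\eqref{key}, we get
\[
\tilde e=e(\sigma+\alpha u)-e(\sigma)
+\sum_\pm\int_u^{u^\pm}\big[l^\pm(\sigma+\alpha z)-l^\pm(\sigma)\big]\,dz .
\]
The right side is holomorphic on $D_{r-\delta}$, the integrals being
taken along segments in $|z|\le\eta$. By \eqref{cauchy} and
$\ep\le\eta$, it is bounded by
$(2\ep\eta+8K\eta^2)/\delta\le10K\eta^2/\delta=\theta\ep$.
\end{proof}

\subsection{Convergence of the procedure}
Take $K=2N$ and $[h_0,\lambda_0]=[h,\lambda]$. Define
\[
\delta_n=2^{-n-1}\delta,\qquad r_n=\rho-\delta+2\delta_n,\qquad
\ep_0=\ep,\qquad \ep_{n+1}=\theta_n\ep_n,
\]
where $\eta_n,\theta_n$ are the numbers of Lemma~\ref{step} for
$\delta_n,\ep_n$. Then $r_0=\rho$, $r_{n+1}=r_n-\delta_n$, and
\[
\theta_{n+1}=2^{2q+1}\theta_n^2,\qquad \eta_{n+1}=2^q\theta_n\eta_n .
\]
Choose $\kappa$ so that $\theta_0\le2^{-2q-2}$. Then $\theta_n$,
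$\eta_n$ and $\ep_n$ are at least halved at each step, and
$\prod_n(1-\theta_n)\ge1-2\theta_0\ge1/2$. Hence the condition number
never exceeds $K$, and Lemma~\ref{step} can be applied for all $n$.

We obtain $[h_n,\lambda_n]$ with
$\|\E[h_n,\lambda_n]\|_{r_n}\le\ep_n$,
$\|h_{n+1}-h_n\|_{\rho-\delta}\le K\eta_n$ and
$|\lambda_{n+1}-\lambda_n|\le\ep_n$. Since $U$ is continuous, the limit
$[h_\infty,\lambda^*]$ solves \eqref{hull}. It satisfies
$N(h_\infty;\rho-\delta)\le K$ and
$\|h_\infty-h\|_{\rho-\delta}\le2K\eta_0$.

Finally, let $c=-\langle h_\infty\rangle$, so that $|c|\le2K\eta_0$, and
put $h^*=h_\infty*c$. This function has zero average and the same
condition number as $h_\infty$. By \eqref{key}, $\E[h^*,\lambda^*]=0$.
By \eqref{chain}, $\|h^*-h_\infty\|_{\rho-\delta}\le K|c|$, which gives
the estimate for $h^*-h$. The assertion on the range of $\Id+\alpha h^*$
holds because the sets $(\Id+\alpha h_n)(D_{r_n})$ decrease and $c$ is
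real.

\subsection{Uniqueness of the solution}\label{sec:unique}

\begin{lemma}\label{unique}
Let $h\in C^1(\T^d)$ satisfy $l>0$, and let $e=\E[h,\lambda]$. Suppose
that $g:\T^d\to\R$ is continuous and $\E[g,\lambda+\mu]=0$. Then
$|\mu|\le\max|e|$. If $e=0$ and $\langle g\rangle=\langle h\rangle$,
then $g=h$.
\end{lemma}

\begin{proof}
For each $\sigma$, the map $z\mapsto z+h(\sigma+\alpha z)$ has
derivative at least $\min l>0$. Hence $g=h*u$ for a continuous $u$, and
the right side of \eqref{key} is zero. Both integrals in \eqref{key} are
$\le0$ at a maximum point of $u$, and $\ge0$ at a minimum point. So
$|\mu|\le\max|e|$.

If $e=0$, then $\mu=0$, and both integrals vanish at every maximum
point. Thus $u^\pm=u$ there. The set of maximum points is closed and
invariant under translation by $\omega\alpha$, so it is all of $\T^d$.
Then $u$ is a constant, equal to $\langle g\rangle-\langle h\rangle=0$.
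\end{proof}

Applied to $[h,\lambda]$, with $g=h^*$, the lemma gives
$|\lambda^*-\lambda|\le\ep$. Applied to $[h^*,\lambda^*]$, it gives
uniqueness. This completes the proof of Theorem~\ref{main}.

\subsection{The Sobolev case}\label{sec:sobolev}
Here constants may depend on $M,N,d,\tau,m$, but not on $\nu$, $\ep$ or
$n$. We may assume $\ep>0$. Since $m>d/2$, we have $H^m\subset C^0$, and
so $K^{-1}\le l\le K$ on $\T^d$ for some constant $K$. Put
\[
j=\lceil m+4\tau\rceil,\qquad s=j+q+2 .
\]
Since $\tau\ge d$, we have $s-1\ge2q+2$ and $s+d\le m+12\tau$. The
second inequality gives $\sum_k(1+|k|)^s|f_k|\le C$ for $f=h$ and $f=U$.
Let $f^\delta$ be the Fourier sum of $f$ over $|k|\le1/\delta$. These
modes are bounded by $e^{2\pi b}$ on $D_{b\delta}$. So, for fixed $b$
and integers $0\le i\le j$,
\begin{equation}\label{trunc}
\|D^if^\delta\|_{b\delta}\le C_b,\qquad
\|f^{\delta/4}-f^\delta\|_{b\delta}\le C_b\delta^s,\qquad
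\|f-f^\delta\|_{C^i}\le C\delta^{s-i}.
\end{equation}
Note also that if $g\in\A_r$ and $\|Dg\|_r\le C$, then $\Id+\alpha g$
maps $D_r$ into $D_{C'r}$, because $g$ is real on $\T^d$.

\subsubsection{Existence}
Let $\delta_n=4^{-n}\ep^{1/s}$, and let $\E_n$ be $\E$ with $U$ replaced
by $U_n=U^{\delta_n}$. Starting from $h_0=h^{\delta_0}$ and
$\lambda_0=\lambda$, we construct $h_n\in\A_{\delta_n}$ of zero average
and $\lambda_n$ such that
\begin{gather}
N(h_n;\delta_n)\le2K,\qquad
\|Dh_n\|_{\delta_n}\le\|Dh_0\|_{\delta_0}+1,\label{Ia}\\
\|\E_n[h_n,\lambda_n]\|_{\delta_n}\le B\delta_n^{s-1},\label{Ib}
\end{gather}
where $B$ is a constant.

By \eqref{trunc}, $l_0(\sigma)$ is within $C\delta_0$ of
$l(\mathrm{Re}\,\sigma)$ on $D_{\delta_0}$. This gives \eqref{Ia} for
$n=0$, with room to spare, when $\ep$ is small. Also by \eqref{trunc},
the function $e_0=\E_0[h_0,\lambda_0]$ is bounded by $C\delta_0^s$ on
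$\T^d$ and by $C$ on $D_{s\delta_0}$. For $x+iy\in D_{\delta_0}$,
Hadamard's three lines theorem, applied to $z\mapsto e_0(x+zy)$ on
$0\le\mathrm{Im}\,z\le s$, gives $|e_0(x+iy)|\le C\delta_0^{s-1}$. This
is \eqref{Ib} for $n=0$.

Given $[h_n,\lambda_n]$, apply Theorem~\ref{main} to the force $U_n$,
with $\rho=\delta_n$ and $\delta=\delta_n/2$. This is allowed when
$\nu^{-4}\delta_0$ is small, because $s-1\ge2q+2$. We get a solution
$[h_{n+1},\lambda_{n+1}]$ of $\E_n=0$ with
\[
\|h_{n+1}-h_n\|_{\delta_n/2}\le C\nu^{-2}\delta_n^{j+1},\qquad
|\lambda_{n+1}-\lambda_n|\le B\delta_n^{s-1}.
\]
By Cauchy's inequality, the derivatives of $h_{n+1}-h_n$ up to order $j$
are bounded by $C\nu^{-2}\delta_n$ on $D_{\delta_{n+1}}$. The sum of
these bounds is small, so \eqref{Ia} persists. Moreover
\[
\E_{n+1}[h_{n+1},\lambda_{n+1}]=(U_{n+1}-U_n)(\sigma+\alpha h_{n+1}).
\]
By \eqref{trunc} and \eqref{Ia}, this is bounded by $C\delta_n^s$ on
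$D_{\delta_{n+1}}$, with $C$ independent of $B$. So \eqref{Ib} persists
if $B$ was chosen large enough.

In the limit we obtain a solution $[h^*,\lambda^*]$ of \eqref{hull} with
$\langle h^*\rangle=0$, $l^*>0$ and
\begin{equation}\label{close}
\|h^*-h\|_{C^j}\le C\nu^{-2}\delta_0 .
\end{equation}
Lemma~\ref{unique} gives uniqueness and the bound on
$|\lambda^*-\lambda|$.

\subsubsection{The estimate for $h^*-h$}
This last part follows the linearization in \cite{SL}. Put $v=h-h^*$ and
$e=\E[h,\lambda]$. Differentiating \eqref{hull} gives
$(l^*)^++(l^*)^--2l^*+U'(\sigma+\alpha h^*)\,l^*=0$. Together with
Taylor's formula, this yields
\begin{equation}\label{lin}
\begin{gathered}
e=\L^*(v/l^*)+\lambda-\lambda^*+R,\\
R=v^2\int_0^1(1-t)\,U''(\sigma+\alpha h^*+t\alpha v)\,dt,
\end{gathered}
\end{equation}
where $\L^*$ is $\L$ with $l^*$ in place of $l$. Since
$\langle v\rangle=0$, the function $v/l^*$ is given by
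\eqref{formulas}, with $l^*$ and $R-e$ in place of $l$ and $e$.

By \eqref{close}, $l^*$ and $1/l^*$ have norms at most $2N$ in $H^m$
when $\ep$ is small. Multiplication by an element of $H^m$ is bounded on
$H^t$ for $0\le t\le m$, as $m>d/2$. Therefore \eqref{formulas} gives
\[
\|v\|_{H^{m-2\tau}}\le C(N,d,\tau,m)\,\nu^{-2}\big(\ep+\|R\|_{H^m}\big).
\]
The integral in $R$ is bounded in $C^{\lceil m\rceil}$. By the
Cauchy-Schwarz inequality and \eqref{close},
\[
\|R\|_{H^m}\le C\|v\|_{H^m}^2\le
C\|v\|_{H^{m+2\tau}}\|v\|_{H^{m-2\tau}}\le
C\nu^{-2}\delta_0\|v\|_{H^{m-2\tau}} .
\]
When $\nu^{-4}\delta_0$ is small, this term is absorbed in the left
side. Theorem~\ref{main2} is proved.

\begin{remark}
Hull functions are real valued, in \cite{SL} as here. A reader may
nevertheless wish to admit complex valued $g$ in the uniqueness ball
$\|g-h\|_{3\rho/8}\le c\,\nu^2\rho^{2\tau}$ of \cite[Section 3.1]{SL}.
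For such $g$ one uses the local argument of that paper, under its
hypotheses on $U$. If $g$ is a solution of zero average and $v=g-h^*$,
then \eqref{lin} holds on $D_{3\rho/8}$ with $e=0$ and $|R|\le C|v|^2$.
By R\"ussmann's theorem \cite{Ru}, \eqref{coh} is true with
$\delta^{-\tau}$ in place of $\delta^{-q/2}$. So \eqref{formulas} and
the three lines theorem give
\[
\|v\|_{\rho/8}\le C\nu^{-2}\rho^{-2\tau}\|v\|_{\rho/4}^2\le
C\nu^{-2}\rho^{-2\tau}\|v\|_{3\rho/8}\|v\|_{\rho/8}.
\]
For small $\kappa$ the ball contains $h^*$, so
$\|v\|_{3\rho/8}\le2c\,\nu^2\rho^{2\tau}$. Hence $v=0$ if $2cC<1$.
\end{remark}

\section{Vanishing lemma}\label{vanishing}

For completeness we recall from \cite{SL} why the external force
disappears in the variational case.

\begin{lemma}
Let $U=V'$ with $V\in C^1(\T^d)$. If $h\in C^1(\T^d)$ and
$\E[h,\lambda]=0$, then $\lambda=0$.
\end{lemma}

\begin{proof}
Multiply \eqref{hull} by $l$ and take averages. We have
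\[
\big\langle l\,(h^++h^--2h)\big\rangle=\big\langle(hh^+-h^2)'\big\rangle=0,
\]
and $l\,U(\sigma+\alpha h)=\big(V(\sigma+\alpha h)\big)'$ also has zero
average. What is left is $\lambda\langle l\rangle=\lambda$.
\end{proof}

\section{A further consequence: bootstrap of regularity}

Let $U$ be real analytic and $m>2\tau$, and let $h\in H^{m+12\tau}$ be a
solution of \eqref{hull} with $l>0$ and $\langle h\rangle=0$. Then $h$
is analytic. Indeed, the proof of \eqref{Ia} and \eqref{Ib} for $n=0$
now works for every small $\delta_0$, with $U$ in place of $U_0$.
Theorem~\ref{main} then produces an analytic solution, which equals $h$
by Lemma~\ref{unique}.

\end{document}
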